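\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^N\setminus\{0\}}
\newcommand{\Q}{\mathcal{Q}}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics for the anisotropic doubly critical equation]{A short proof of the asymptotic estimates for the anisotropic doubly critical equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler $p$-Laplacian, Hardy potential, critical exponent, sharp decay, sweeping principle}
\subjclass[2020]{35J62, 35B33, 35B40}

\begin{abstract}
We give a short proof of the sharp estimates, at the origin and at infinity, obtained by Esposito, Montoro, Sciunzi and Vuono for positive finite energy solutions of
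$$-\Delta_p^H u-\frac{\gamma}{[H^\circ(x)]^p}u^{p-1}=u^{p^*-1}\qquad\text{in }\R^N,$$
where $1<p<N$ and $0\le\gamma<((N-p)/p)^p$. One explicit family of barriers leads directly from $u=o(|x|^{-(N-p)/p})$ to the optimal rates. No intermediate power decay and no Picone type comparison principle are needed, and all values of $p$ are treated at once. The same tools give the associated Liouville theorem under fewer assumptions, and exact limits for $u$ and $\nabla u$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the anisotropic doubly critical problem
\begin{equation}\label{P}\tag{$\mathcal P_H$}
\begin{cases}
\displaystyle-\Delta_p^Hu-\frac{\gamma}{H^\circ(x)^p}u^{p-1}=u^{p^*-1}&\text{in }\R^N,\\
u>0,\quad u\in\mathcal D^{1,p}(\R^N).
\end{cases}
\end{equation}
Throughout, $1<p<N$, $p^*=Np/(N-p)$ and $0\le\gamma<C_H:=((N-p)/p)^p$. The norm $H$ satisfies condition $(h_H)$ of Section \ref{sec:prel}, $H^\circ$ is its dual, and
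$$\Delta_p^Hu=\operatorname{div}\big(H^{p-1}(\nabla u)\nabla H(\nabla u)\big).$$
The space $\mathcal D^{1,p}(\R^N)$ consists of the functions in $L^{p^*}(\R^N)$ with gradient in $L^p(\R^N)$. Equations are meant in the weak sense.

In the Euclidean case with $\gamma=0$, the solutions were classified by Caffarelli, Gidas and Spruck \cite{CGS} for $p=2$, and in \cite{DMMS,Vet,Sci} for $p\ne2$, where sharp decay estimates are an essential step. General norms were treated by Ciraolo, Figalli and Roncoroni \cite{CFR}. For $\gamma>0$ and the Euclidean norm, the classification is due to Terracini \cite{Ter} when $p=2$. For general $p$, Oliva, Sciunzi and Vaira \cite{OSV} proved radial symmetry, starting from the asymptotic estimates of Xiang \cite{X1,X2}.

Esposito, Montoro, Sciunzi and Vuono \cite{EMSV} extended these estimates to \eqref{P}. Very recently Li \cite{Li} classified the solutions of \eqref{P} for $\gamma>0$. His argument takes the estimates of \cite{EMSV} as an input, so it does not give another proof of them. Our purpose is to give a short proof of the main theorem of \cite{EMSV}, in the following form.

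\begin{thm}\label{thm:main}
Let $u$ be a weak solution of \eqref{P}, and let $\mu_1<\mu_2$ be the nonnegative roots of
\begin{equation}\label{eq:roots}
(p-1)\mu^p-(N-p)\mu^{p-1}+\gamma=0.
\end{equation}
There are $c,C>0$, depending on $N,p,\gamma,H$ and $u$, such that
\begin{align}
\frac{c}{[H^\circ(x)]^{\mu_1}}\le u(x)\le\frac{C}{[H^\circ(x)]^{\mu_1}}&\qquad\text{if }0<H^\circ(x)\le1,\label{eq:zero}\\
\frac{c}{[H^\circ(x)]^{\mu_2}}\le u(x)\le\frac{C}{[H^\circ(x)]^{\mu_2}}&\qquad\text{if }H^\circ(x)\ge1.\label{eq:infty}
\end{align}
\end{thm}

\begin{rem}
One has $0\le\mu_1<(N-p)/p<\mu_2$, and $\mu_1=0$ exactly when $\gamma=0$. Theorem \ref{thm:main} gives \cite[Theorem 1.1]{EMSV} with any choice of the radii $R_1<1<R_2$ appearing there.
\end{rem}

The proofs in \cite{X1,EMSV} have two stages. First, a hole-filling argument and Moser iteration improve the scale invariant rate $|x|^{-(N-p)/p}$ by a small power. Then $u$ is compared with barriers in a whole neighbourhood of the origin or of infinity. This requires comparison principles based on quantitative Picone inequalities, which differ for $p<2$ and $p\ge2$, and the control of several error terms at infinity. For $\gamma=0$ there is another route, through weak Lebesgue spaces \cite{Vet,SV}.

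We use only the soft information $u=o(|x|^{-(N-p)/p})$. Our barriers follow the optimal rate across an annulus of logarithmic width $T$, and then \emph{return to the scale invariant rate}. They therefore lie above $u$ near the singular point for free. As $T$ grows from $0$ to $\infty$, a first contact with $u$ could only take place on a compact set, where the monotonicity of the operator rules it out. Apart from the Sobolev inequality, the only analytic result quoted in the proof of Theorem \ref{thm:main} is Serrin's local theory \cite{Ser}, on which \cite{EMSV} also relies.

This family of barriers is the new ingredient, and the other devices are classical. The continuity argument is the sweeping principle of McNabb and Serrin (see \cite{McN}). The Riccati substitution comes from the theory of half-linear equations \cite{DR}. Lower bounds for supersolutions by means of radial subsolutions appear, for the Euclidean norm, in \cite[Theorem 3.4]{LLM}.

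The method also gives the other two theorems stated in the introduction of \cite{EMSV}. The first was proved in \cite[Theorem 1.3]{EMSV} assuming in addition a matching lower bound and a gradient bound.

\begin{thm}\label{thm:liou}
Let $v\in W^{1,p}_{loc}(\Rs)$ be a positive weak solution of
\begin{equation}\label{eq:hom}
-\Delta_p^Hv=\frac{\gamma}{[H^\circ(x)]^p}v^{p-1}\qquad\text{in }\Rs.
\end{equation}
If $[H^\circ]^{\mu_i}v$ is bounded for some $i\in\{1,2\}$, then $[H^\circ]^{\mu_i}v$ is constant.
\end{thm}

\begin{thm}\label{thm:grad}
Let $u$ be a weak solution of \eqref{P}. There are $L_1,L_2>0$ such that
\begin{equation}\label{eq:limits}
[H^\circ(x)]^{\mu_i}u(x)\to L_i,\qquad[H^\circ(x)]^{\mu_i+1}H(\nabla u(x))\to\mu_iL_i,
\end{equation}
as $x\to0$ for $i=1$, and as $|x|\to\infty$ for $i=2$. In particular, $|\nabla u|$ lies between two positive multiples of $[H^\circ]^{-\mu_2-1}$ near infinity and, if $\gamma>0$, between two positive multiples of $[H^\circ]^{-\mu_1-1}$ near the origin.
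\end{thm}

If $\gamma=0$, then \eqref{eq:limits} gives $|x||\nabla u(x)|\to0$ at the origin. The upper gradient bound there still holds, but the lower one is false, so this case must be excluded from \cite[Theorem 1.4]{EMSV}.

The rest of the paper has three parts.
\begin{itemize}
\item Section \ref{sec:prel} fixes the notation, states the results we quote and computes the operator on radial functions.
\item Section \ref{sec:est} contains the scale invariant estimate, the barriers and the comparison arguments.
\item Section \ref{sec:proofs} proves Theorem \ref{thm:main}, and then Theorems \ref{thm:liou} and \ref{thm:grad}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\noindent{\bf Notation.} The letter $C$ stands for a positive constant whose value may change. We write
$$r=H^\circ(x),\qquad t=\log r,\qquad a=\frac{N-p}{p},\qquad q=p^*-p,$$
so that $aq=p$ and $ap^*=N$.

As in \cite{EMSV}, we assume:
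\begin{itemize}
\item[$(h_H)$] $H\in C^2(\Rs)$ is a norm, and $D^2(H^2)$ is positive definite in $\Rs$.
\end{itemize}
The dual norm $H^\circ(x)=\sup_{H(\xi)\le1}\langle\xi,x\rangle$ is then $C^1$ away from the origin, with $H(\nabla r)=1$ and $\nabla H(\nabla r)=x/r$; see \cite{BP}. Put $A=\nabla(H^p/p)$, so that $\Delta_p^Hv=\operatorname{div}A(\nabla v)$. The field $A$ is odd and positively homogeneous of degree $p-1$, and it satisfies $\langle A(\xi),\xi\rangle=H^p(\xi)$. Moreover
\begin{equation}\label{eq:A}
A(\nabla r)=\frac xr,\qquad\langle A(\xi)-A(\xi'),\xi-\xi'\rangle\ge0,
\end{equation}
the inequality being a consequence of the convexity of $H^p$. For $\xi\neq0$, the matrix $DA(\xi)$ is positive definite, with eigenvalues comparable to $|\xi|^{p-2}$.

We quote three classical interior results. In them $\Omega$ is a bounded domain and $K\subset\Omega$ is compact. Only the first is used for Theorem \ref{thm:main}.
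\begin{itemize}
\item[(F1)] (Serrin \cite[Theorems 1, 5 and 8]{Ser}.) Let $0\le v\in W^{1,p}_{loc}(\Omega)$ solve $-\Delta_p^Hv=Vv^{p-1}$, where $\|V\|_{L^\ell(\Omega)}\le M$ and $\ell>N/p$. Then $v$ is continuous and $\sup_Kv\le C\inf_Kv$, with $C=C(N,p,H,\ell,M,K,\Omega)$.
\item[(F2)] (Tolksdorf \cite[Theorem 1]{Tol}.) If $v\in W^{1,p}_{loc}(\Omega)$ and $|v|+|\Delta_p^Hv|\le M$ in $\Omega$, then $\|v\|_{C^{1,\alpha}(K)}\le C$, where $\alpha>0$ and $C$ depend only on $N,p,H,M,K,\Omega$.
\item[(F3)] (\cite[Theorem 8.19]{GT}.) Let $B$ be a bounded, measurable, uniformly positive definite matrix field. If $0\le h\in C^1(\Omega)$ satisfies $-\operatorname{div}(B\nabla h)\ge0$ and vanishes at a point, then $h\equiv0$.
\end{itemize}

We call a function $v$ \emph{admissible} in an open set $\Omega\subset\Rs$ if it is positive and continuous, $v\in W^{1,p}_{loc}(\Omega)$ and $\Delta_p^Hv\in L^\infty_{loc}(\Omega)$. We then define, almost everywhere,
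$$\Q[v]=\frac{-r^p\,\Delta_p^Hv}{v^{p-1}}.$$
For $\lambda,R>0$ we have $\Q[\lambda v(R\,\cdot)](x)=\Q[v](Rx)$. On radial functions $\Q$ becomes a first order operator. Set
$$J(z)=\operatorname{sign}(z)|z|^{\frac1{p-1}},\qquad G(z)=(N-p)z-(p-1)|z|^{\frac p{p-1}}\qquad(z\in\R).$$

\begin{lem}\label{lem:radial}
Let $\phi$ be a positive $C^1$ function of $t=\log r$, and suppose that $-(\log\phi)'=J(z)$ with $z=z(t)$ locally Lipschitz. Then $\phi$ is admissible and
$$\Q[\phi]=z'+G(z).$$
\end{lem}

\begin{proof}
By \eqref{eq:A}, $-A(\nabla\phi)=z\phi^{p-1}r^{-p}x$, which is a locally Lipschitz field. We have $\operatorname{div}(r^{-p}x)=(N-p)r^{-p}$ and $\langle x,\nabla t\rangle=1$. Hence
$$-r^p\Delta_p^H\phi=(z\phi^{p-1})'+(N-p)z\phi^{p-1}=\big(z'-(p-1)zJ(z)+(N-p)z\big)\phi^{p-1},$$
as claimed.
\end{proof}

The function $G$ is $C^1$ and strictly concave, and $G(0)=0$. Its maximum is $G(z_0)=C_H$, at $z_0=a^{p-1}$. By \eqref{eq:roots}, the two solutions of $G(z)=\gamma$ are $z_i=\mu_i^{p-1}$, $i=1,2$. Thus $0\le z_1<z_0<z_2$, with $G>\gamma$ in $(z_1,z_2)$ and $G<\gamma$ outside $[z_1,z_2]$.

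\section{A preliminary estimate, barriers and comparison principles}\label{sec:est}

We begin with the scale invariant estimate. It takes one application of the truncation argument of Trudinger and Brezis--Kato \cite{Tru,BK}, which is used in iterated form in \cite{X1,EMSV}.

\begin{lem}\label{lem:small}
A weak solution $u$ of \eqref{P} is admissible in $\Rs$ and satisfies
\begin{equation}\label{eq:Qu}
\Q[u]=\gamma+(r^au)^q.
\end{equation}
Moreover $r^au\to0$ as $r\to0$ and as $r\to\infty$.
\end{lem}

\begin{proof}
Let $v$ be any solution of \eqref{P}, so that $-\Delta_p^Hv=Vv^{p-1}$ with $V=\gamma r^{-p}+v^q$. Let $0\le\eta\in C_c^\infty(\Rs)$ have support $S$. For $k>0$ put $v_k=\min\{v,k\}$ and $\psi=vv_k^{q/p}$. Testing the equation with $\eta^pvv_k^q$ and using Young's inequality, we get
$$\int\eta^pv_k^q|\nabla v|^p\,dx\le C\int\big(|\nabla\eta|^p+V\eta^p\big)\psi^p\,dx.$$
Now $|\nabla\psi|\le(p^*/p)v_k^{q/p}|\nabla v|$ and $\psi^p\le v^{p^*}$. The Sobolev and H\"older inequalities therefore give
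$$\|\eta\psi\|_{L^{p^*}}^p\le C_\eta\|v\|_{L^{p^*}(S)}^{p^*}+C_0\|v\|_{L^{p^*}(S)}^q\|\eta\psi\|_{L^{p^*}}^p,$$
where $C_0=C_0(N,p,H)$, and $C_\eta$ does not depend on $v$ or $k$. Suppose that
\begin{equation}\label{eq:eps}
C_0\|v\|_{L^{p^*}(S)}^q\le\tfrac12.
\end{equation}
Absorbing the last term and letting $k\to\infty$, we bound $\|\eta v^{p^*/p}\|_{L^{p^*}}$ independently of $v$. So $V$ is bounded in $L^\ell(\{\eta=1\})$ independently of $v$, where $\ell=\frac{p^*}p\cdot\frac Np>\frac Np$.

First take $v=u$, and $\eta$ equal to $1$ near a given point, with support so small that \eqref{eq:eps} holds. By (F1), $u$ is continuous and positive near that point. Hence $u$ is admissible in $\Rs$, and \eqref{eq:Qu} is the equation in \eqref{P}, because $aq=p$.

Next fix $\eta$ equal to $1$ on $\{1/2<r<4\}$, and take $v=R^au(R\,\cdot)$, which also solves \eqref{P}. As $R\to0$ or $R\to\infty$ we have $\|v\|_{L^{p^*}(S)}=\|u\|_{L^{p^*}(RS)}\to0$, so \eqref{eq:eps} eventually holds. Then (F1) with $K=\{1\le r\le2\}$ gives
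$\sup_Kv\le C\inf_Kv\le C\|v\|_{L^{p^*}(S)}\to0$.
\end{proof}

We now build the barriers, for the origin ($i=1$) and for infinity ($i=2$) at the same time. Given $i$ and $R>0$, put
\begin{equation}\label{eq:s}
b=|\mu_i-a|>0,\qquad s=(-1)^i\log(r/R),\qquad E=\{x\neq0: s\ge0\}.
\end{equation}
Thus $E=\{0<r\le R\}$ if $i=1$, and $E=\{r\ge R\}$ if $i=2$. In both cases $e^{-bs}=(r/R)^{a-\mu_i}$. The idea is to let the variable $z$ of Lemma \ref{lem:radial} move slowly from $z_0$ towards $z_i$ and back again.

\begin{prop}\label{prop:barrier}
Let $i\in\{1,2\}$. There are $\delta,\Lambda>0$, depending only on $i,N,p,\gamma$, with the following property. For every $R>0$ there are functions $\phi_T$ on $E$, $T\ge0$, jointly continuous in $(T,x)$ and admissible in $\{s>0\}$, such that:
\begin{itemize}
\item[(i)] $r^a\phi_T=\delta$ if $s=0$ or $T=0$;
\item[(ii)] $\delta e^{-b\min\{s,T\}}\le r^a\phi_T\le\delta e^{\Lambda}e^{-b\min\{s,T\}}$;
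\item[(iii)] $\Q[\phi_T]\ge g_T$, where $g_T$ is continuous and $g_T>\gamma+(r^a\phi_T)^q$ everywhere in $E$.
\end{itemize}
\end{prop}

\begin{proof}
Set
$$\kappa=\frac{C_H-\gamma}2,\qquad\sigma=\min\Big\{qb,\frac{\kappa}{|z_0-z_i|}\Big\},\qquad Z(\tau)=z_i+e^{-\sigma\tau}(z_0-z_i)\quad(\tau\ge0).$$
Since $J$ is locally H\"older continuous and $J(z_i)=\mu_i$, the number
$$\Lambda=2\int_0^\infty|J(Z(\tau))-\mu_i|\,d\tau$$
is finite. Choose $\delta>0$ with $(\delta e^\Lambda)^q<\kappa$. Let $d_T(s)=(\min\{s,T-s\})^+$, and define
\begin{equation}\label{eq:phi}
\phi_T=\delta r^{-a}\exp\Big(-\int_0^s\big|J\big(Z(d_T(\tau))\big)-a\big|\,d\tau\Big).
\end{equation}

The integrand vanishes for $\tau\ge T$, because $J(Z(0))=a$. This gives (i). Since $J(Z)$ lies between $a$ and $\mu_i$, the integrand equals $b-|J(Z(d_T(\tau)))-\mu_i|$. The subtracted term has integral at most $\Lambda$ over $[0,T]$, and (ii) follows.

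For the same reason,
$$-\frac{d}{dt}\log\phi_T=a+(-1)^i|J(z)-a|=J(z),\qquad\text{where } z=Z(d_T(s)).$$
Write $\theta=e^{-\sigma d_T(s)}\in(0,1]$, so that $z=(1-\theta)z_i+\theta z_0$. The concavity of $G$ gives $G(z)\ge\gamma+2\kappa\theta$, while $|z'|\le\sigma|z_0-z_i|\theta\le\kappa\theta$. By Lemma \ref{lem:radial},
$$\Q[\phi_T]\ge\gamma+\kappa\theta=:g_T.$$
Finally $qb\min\{s,T\}\ge\sigma d_T(s)$, so (ii) yields $(r^a\phi_T)^q\le(\delta e^\Lambda)^q\,\theta<\kappa\theta$. This proves (iii).
\end{proof}

The only comparison principle we need is the following local one. Its proof is the usual argument showing that weak solutions are viscosity solutions; compare \cite{JLM}.

\begin{lem}\label{lem:touch}
Let $v,w$ be admissible in $\Omega$, with $\Q[v]\le f$ and $\Q[w]\ge g$ for continuous functions $f,g$. Suppose that the set $K$ where $v/w$ attains its supremum over $\Omega$ is nonempty and compact. Then $f\ge g$ at some point of $K$.
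\end{lem}

\begin{proof}
After multiplying $w$ by a constant, we have $v\le w$ with equality exactly on $K$. Suppose that $f<g$ on $K$. Then $fv^{p-1}<gw^{p-1}$ on $K$, and hence on an open set $U$ with $K\subset U\Subset\Omega$. For $0<\varepsilon<\min_{\partial U}(w-v)$, the function $\varphi=(v-w+\varepsilon)^+$ on $U$ has compact support and is not identically zero. By \eqref{eq:A},
$$0\le\int_U\langle A(\nabla v)-A(\nabla w),\nabla\varphi\rangle\,dx\le\int_U r^{-p}\big(fv^{p-1}-gw^{p-1}\big)\varphi\,dx<0,$$
a contradiction.
\end{proof}

The lower bounds come from comparison with subsolutions that vanish on a sphere.

\begin{prop}\label{prop:mono}
Let $v$ be admissible in $\Rs$ with $\Q[v]\ge\gamma$, and let $m(R)=\min_{\{r=R\}}v$. Then $R^{\mu_1}m(R)$ is nonincreasing and $R^{\mu_2}m(R)$ is nondecreasing on $(0,\infty)$.
\end{prop}

\begin{proof}
Fix $i\in\{1,2\}$ and $R,\varepsilon>0$. Solve
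$$z'=\tfrac12\big(\gamma-G(z)\big),\qquad z(\log R)=z_i+(-1)^i\varepsilon,$$
backward in $t$ if $i=1$ and forward if $i=2$, and put $\phi=\exp\big(-\int_{\log R}^tJ(z(\tau))\,d\tau\big)$.

The function $\gamma-G$ is positive outside $[z_1,z_2]$ and asymptotic to $(p-1)|z|^{p/(p-1)}$ for large $|z|$. Hence $z$ tends monotonically to $(-1)^i\infty$ at a finite time $t=\log R_\varepsilon$. Moreover
$$\frac{d\log\phi}{dz}=-\frac{2J(z)}{\gamma-G(z)}\sim-\frac{2}{(p-1)z}\qquad\text{as }|z|\to\infty,$$
so $\phi\to0$ as $r\to R_\varepsilon$.

Let $\Omega$ be the open annulus between the radii $R$ and $R_\varepsilon$. Then $\phi/v\le1/m(R)$ on $\partial\Omega$, and $\Q[\phi]=\frac12(\gamma+G(z))<\gamma$ in $\Omega$ by Lemma \ref{lem:radial}. If the maximum of $\phi/v$ exceeded $1/m(R)$, the maximum points would form a compact subset of $\Omega$, against Lemma \ref{lem:touch}. So $v\ge m(R)\phi$ in $\Omega$.

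Let $\varepsilon\to0$. Since $G$ is $C^1$ and $z_i$ is an equilibrium, continuous dependence gives $\log R_\varepsilon\to(-1)^i\infty$ and $z\to z_i$ locally uniformly. Therefore $v\ge m(R)(r/R)^{-\mu_i}$, for $r\le R$ if $i=1$ and for $r\ge R$ if $i=2$. This is the claim.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:small} and Proposition \ref{prop:mono}, both lower bounds hold with $c=\min_{\{r=1\}}u>0$.

For the upper bounds, fix $i$ and take $\delta$ from Proposition \ref{prop:barrier}. By Lemma \ref{lem:small} we can choose $R$ so that $r^au<\delta$ on the set $E$ of \eqref{eq:s}. By (ii) we have $u/\phi_T\le\delta^{-1}e^{bT}r^au$. Hence $u/\phi_T\to0$ as $s\to\infty$, uniformly for bounded $T$. It follows that
$$M(T)=\max_E\frac{u}{\phi_T}$$
is attained and is continuous in $T\ge0$. By (i), $M(0)<1$.

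Suppose that $M(T)=1$ for some $T$. By (i), $u<\phi_T$ on $\{s=0\}$, so the maximum points form a nonempty compact set $K\subset\{s>0\}$. On $K$ we have $u=\phi_T$, and so $\gamma+(r^au)^q<g_T$ by (iii). In view of \eqref{eq:Qu}, this contradicts Lemma \ref{lem:touch}.

Thus $u<\phi_T$ in $E$ for every $T$. Letting $T\to\infty$ in (ii), we obtain
$$r^au\le\delta e^\Lambda e^{-bs}=\delta e^\Lambda(r/R)^{a-\mu_i}\qquad\text{in }E.$$
So $r^{\mu_i}u$ is bounded in $E$. By continuity it is also bounded between the radii $R$ and $1$. This proves \eqref{eq:zero} and \eqref{eq:infty}.
\end{proof}

The other two theorems follow from one blow-up lemma. Combining rescaling with the strong maximum principle at noncritical points is a standard technique; see \cite{KV,FP,EMSV}. Related limits are obtained in \cite{SV,Hou}. Here Proposition \ref{prop:mono} supplies the contact point, so no Liouville theorem is needed to identify the limit.

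\begin{lem}\label{lem:blow}
Let $v$ be as in Proposition \ref{prop:mono}, $i\in\{1,2\}$ and $\zeta\in\{0,\infty\}$. Suppose that, as $r\to\zeta$, $r^{\mu_i}v$ stays bounded and $\Q[v]\to\gamma$ uniformly. Then $L=\lim_{R\to\zeta}R^{\mu_i}m(R)$ exists in $[0,\infty)$, and
$$v_R:=R^{\mu_i}v(R\,\cdot)\to Lr^{-\mu_i}\quad\text{in }C^1_{loc}(\Rs),\quad\text{as }R\to\zeta.$$
\end{lem}

\begin{proof}
The limit $L$ exists by Proposition \ref{prop:mono}. We have $-\Delta_p^Hv_R=\Q[v](Rx)\,r^{-p}v_R^{p-1}$, so $v_R$ and $\Delta_p^Hv_R$ stay bounded on compact subsets of $\Rs$ as $R\to\zeta$. By (F2), every sequence $R\to\zeta$ has a subsequence along which $v_R$ converges in $C^1_{loc}$ to a solution $w\ge0$ of \eqref{eq:hom}. For each $\rho>0$,
$$\min_{\{r=\rho\}}w=\lim_{R\to\zeta} R^{\mu_i}m(R\rho)=L\rho^{-\mu_i}.$$
The function $\phi=Lr^{-\mu_i}$ solves \eqref{eq:hom} by Lemma \ref{lem:radial}, and $h=w-\phi$ is nonnegative and has a zero. It suffices to show that $h\equiv0$.

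If $L=0$, or if $\mu_i=0$ (so that $\gamma=0$), then $h$ itself solves \eqref{eq:hom}, and $h\equiv0$ by (F1). Otherwise $\nabla w=\nabla\phi\ne0$ at every zero of $h$. In a small ball around such a point the matrix $B=\int_0^1DA(\nabla\phi+\tau\nabla h)\,d\tau$ is bounded and uniformly positive definite, and
$$-\operatorname{div}(B\nabla h)=\gamma r^{-p}(w^{p-1}-\phi^{p-1})\ge0.$$
By (F3), the zero set of $h$ is open. It is also closed in the connected set $\Rs$, so $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
By (F1), $v$ is admissible, and $\Q[v]=\gamma$. Apply Lemma \ref{lem:blow} with $\zeta=\infty$ if $i=1$, and with $\zeta=0$ if $i=2$. It gives $r^{\mu_i}v\to L$ as $r\to\zeta$. For this choice of $\zeta$, Proposition \ref{prop:mono} shows that $r^{\mu_i}v\ge L$ everywhere.

For the opposite inequality, let $R>0$, let $E$ be as in \eqref{eq:s}, and let $\mu_1<\mu<\mu_2$. Then $\Q[r^{-\mu}]=G(\mu^{p-1})>\gamma$, and $r^\mu v\le Cr^{\mu-\mu_i}\to0$ as $s\to\infty$. By Lemma \ref{lem:touch}, the maximum of $v/r^{-\mu}$ over $E$ is attained on $\{r=R\}$. Letting $\mu\to\mu_i$, we find
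$$r^{\mu_i}v\le R^{\mu_i}\max_{\{r=R\}}v\qquad\text{in }E.$$
As $R\to\zeta$, the sets $E$ exhaust $\Rs$ and the right-hand side tends to $L$. Hence $r^{\mu_i}v\equiv L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
By Lemma \ref{lem:small} and Theorem \ref{thm:main}, Lemma \ref{lem:blow} applies to $u$ with $(i,\zeta)=(1,0)$ and with $(i,\zeta)=(2,\infty)$. The corresponding limits $L_1,L_2$ are positive by the lower bounds in Theorem \ref{thm:main}. Since $H(\nabla r)=1$, the uniform convergence of $R^{\mu_i}u(R\,\cdot)$ and of its gradient on $\{r=1\}$ gives \eqref{eq:limits}. The bounds for $|\nabla u|$ follow because $H$ is equivalent to the Euclidean norm.
\end{proof}

\end{document}
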